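\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[textwidth=16cm, textheight=24cm]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}{CLAIM}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Apolar}{Apolar}
\DeclareMathOperator{\gr}{gr}
\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}

\begin{document}

\title{The Gorenstein locus of the Hilbert scheme of at most $18$ points}
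\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all irreducible components of the Gorenstein locus of the Hilbert scheme of $d\le 18$ points on an affine space of any dimension. There are at most two for $d\le 17$, and a third one appears for $d=18$. For $14\le d\le 17$ we prove that the two components for $\mathbb{A}^6$ meet along a prime divisor of the smaller one, which extends the Iliev--Ranestad divisor. This decides the smoothability of every Gorenstein scheme of degree at most $17$. The main tool is to view a dual generator as a quartic form of small rank on the blowup of the origin.
\end{abstract}

\section{Introduction}

Let $V$ be a complex vector space of dimension $n$, regarded as an affine space. Let $\HH^d$ be the Gorenstein locus of the Hilbert scheme of $d$ points on $V$. The reduced subschemes are dense in a component $\HH^d_{gen}$ of dimension $nd$, whose points are called \emph{smoothable}.

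Casnati, Jelisiejew and Notari~\cite{CJN} proved that $\HH^d$ is irreducible for $d\le 13$, and for $d=14$, $n\le 5$. For $d=14$ and $n\ge 6$ they found exactly one more component, which comes from local algebras with Hilbert function $(1,6,6,1)$. Jelisiejew~\cite{J} described this component for $n=6$. It is a vector bundle over the space of cubic fourfolds which are not cones. Its smoothable points are those over the Iliev--Ranestad divisor $D_{IR}$ of~\cite{IR}, the zero set of an $\operatorname{SL}_6$-invariant $\Theta$ of degree $10$.

Beyond degree $14$ only partial results seem to be known. Algebras with Hilbert function $(1,7,7,1)$ are smoothable~\cite{BCR}, while those with Hilbert function $(1,e,e,1)$ give a component for each $e\ge 8$, see~\cite{IK,Sz}. For $n=5$ and $n=4$, reducibility is known from degrees $42$ and $140$ on~\cite{BB}. Oszer~\cite{O} recently found nonreduced points in degree $26$. For the whole Hilbert scheme the components have been classified up to degree $10$, see~\cite{CEVV,GKS}.

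In this paper we show that the picture of~\cite{J} persists up to degree $17$, and we find what is added in degree $18$.

\bigskip

For $n\ge 6$ and $d\ge 14$, consider the disjoint unions of $d-14$ reduced points and a local Gorenstein scheme with Hilbert function $(1,6,6,1)$. Let $\HH^d_{1661}$ be the closure of their locus. For $n=6$, let $\DD^d\subset\HH^d_{1661}$ be the closure of the locus where the cubic of the local scheme lies on $D_{IR}$. For $n\ge 8$, let $\HH^{18}_{1881}$ be the closure of the locus of local Gorenstein schemes with Hilbert function $(1,8,8,1)$. We write $v^{[k]}=v^k/k!$ and $\Theta_v(G)=\frac{d}{ds}\Theta(G+sv^{[3]})|_{s=0}$.

\begin{thm}[description of the Gorenstein locus of at most $18$ points]\label{thm:main}
The following hold.
\begin{enumerate}
\item\label{it:comp} Let $d\le 18$. The irreducible components of $\HH^d$ are exactly
\begin{itemize}
\item $\HH^d_{gen}$, of dimension $nd$;
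\item $\HH^d_{1661}$, of dimension $nd-8$, if $n\ge 6$ and $d\ge 14$;
\item $\HH^{18}_{1881}$, of dimension $18n+11$, if $n\ge 8$ and $d=18$.
\end{itemize}
\item\label{it:points} Let $n=6$ and $14\le d\le 17$. A Gorenstein scheme of degree $d$ lies in $\HH^d_{1661}$ if and only if one of its local rings $(A,\mm)$ has embedding dimension $6$ and satisfies $(0:\mm^2)\subset\mm^2$.
\item\label{it:div} In the same range, the set $\HH^d_{gen}\cap\HH^d_{1661}$ equals $\DD^d$ and is a prime divisor of $\HH^d_{1661}$. The scheme $\HH^d$ is smooth at all other points of $\HH^d_{1661}$.
\item\label{it:emb} Every local Gorenstein algebra of degree at most $17$ and embedding dimension different from $6$ is smoothable.
\item\label{it:15} A local Gorenstein algebra of degree $15$ is nonsmoothable if and only if it is apolar to a polynomial $v^{[4]}+G+(\text{terms of degree}\le 2)$ in six variables, where $G$ is a cubic form with $\Theta_v(G)\ne 0$.
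\end{enumerate}
\end{thm}

Thus $17$ is the largest degree up to which the Gorenstein locus has at most two components for all $n$. Smoothability is checked on connected components and does not depend on the embedding, so Points~\ref{it:points}--\ref{it:emb} decide it for all Gorenstein schemes in this range. For $d=14$, Point~\ref{it:div} is the result of~\cite{J}, which we use. We do not describe the intersections in degree $18$, and we do not decide whether $\HH^d$ is reduced.

Buczy\'nska and Buczy\'nski~\cite{BB} proved that the conclusion of the next statement holds whenever all Gorenstein subschemes of $\PP^n$ of degree at most $d$ are smoothable. So Point~\ref{it:comp} gives the following.

\begin{cor}
Let $n\le 5$, $d\le 18$ and $d\le i\le e-d$. The secant variety $\sigma_d(\nu_e(\PP^n))$ is the zero set of the $(d+1)\times(d+1)$ minors of the $i$-th catalecticant matrix.
\end{cor}

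The proof needs no list of Hilbert functions and no new computer calculation. Once squares are split off, a local algebra of embedding dimension $n$ has degree $2n+2+r$, where $r$ is the rank of the pairing on $\mm^2$. We regard $r$ as the catalecticant rank of a quartic on the blowup of the origin. In the cases that matter $r\le 8$, and the quartic is usually a limit of sums of $r$ points. The algebra is then a limit of unions of $r$ points and a scheme with Hilbert function $(1,n,n,1)$. This is carried out in Section~\ref{sec:comp}. In Section~\ref{sec:int} we extend the determinantal equation of $D_{IR}$ to the situation where the $r$ points collide with the origin.

\subsection*{Acknowledgements}

Several ideas come from earlier work. The reduction to cleavability and the splitting off of squares are used in~\cite{CJN}, and Lemma~\ref{lem:split} is close to the ray families of that paper. Commuting operators are the basis of the flat extension method~\cite{CF,BCMT}. Limits of linearly dependent points, as in Claim~\ref{cl:line}, appear in~\cite{BB2}. Quartics in four variables are classified in~\cite{KKRSSY}, and Claim~\ref{cl:four} meets some of the cases found there. The determinant of Section~\ref{sec:int} generalizes that of~\cite{J}, which follows the method of~\cite{CEVV}.

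\section{Preliminaries on finite Gorenstein schemes}\label{sec:prelim}

A local algebra is \emph{cleavable} if its spectrum is a limit of disconnected schemes. A deformation of an algebra lifts to any given embedding, so neither cleavability nor smoothability depends on the embedding. We use the following results.
\begin{enumerate}
\item[(K1)] A finite scheme is smoothable if and only if its connected components are~\cite{BJ}.
\item[(K2)] Finite complete intersections are smoothable. So are finite Gorenstein schemes of embedding dimension at most $3$ or of degree at most $13$, see~\cite[Section~2 and Theorem~A]{CJN}.
\item[(K3)] A local Gorenstein algebra with Hilbert function $(1,e,e,1)$ is isomorphic to its associated graded algebra~\cite{ER}. For $e=7$ it is smoothable~\cite{BCR}. For $e=8$ a general one is not cleavable~\cite[Lemma~6.21]{IK}, \cite{Sz}.
\item[(K4)] The polynomial $\Theta$ is irreducible of degree $10$. Let $Z\subset\mathbb{A}^6$ be local Gorenstein with Hilbert function $(1,6,6,1)$, and let its associated graded algebra be apolar to the cubic $G$. If $\Theta(G)=0$, then $Z$ is smoothable. Otherwise the tangent space to $\HH^{14}$ at $Z$ has dimension $76$, and $Z$ is not smoothable~\cite[Theorem~1.1 and Claim~3]{J}.
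\end{enumerate}
Being an invariant, $\Theta$ has weight $5$ in each of the six variables. Hence it vanishes on cones, and $\Theta(G+sv^{[3]})=\Theta(G)+s\Theta_v(G)$. For $v\ne0$ the polynomial $\Theta_v$ is nonzero, since otherwise $\Theta$ would be unchanged by adding any cube.

\subsection{Macaulay's inverse systems}

Let $S=\Sym V^*$, let $\mm$ be the ideal of the origin, and let $P=S^*$ with the action $(a\hook F)(b)=F(ab)$. We identify $P$ with $\prod_k\Sym^kV$, so that $v^{[k]}$ sends $f\in S$ to the value at $v$ of its part of degree $k$. Then $\hook$ is differentiation, multiplication by $v$ is adjoint to the derivation $\partial_v$ of $S$, and $\exp(p)$ is evaluation at $p\in V$. We write $F_k$ for the part of $F$ of degree $k$.

Put $\Apolar(F)=S/\Ann(F)$. Let $Z_F$ be the spectrum of this algebra and $\ell(F)$ its dimension. Every finite Gorenstein subscheme of $V$ is of the form $Z_F$, and it is supported at the origin exactly when $F$ is a polynomial. If $Z_F$ and $Z_{F'}$ are disjoint, their union is $Z_{F+F'}$. The form $F(ab)$ on $\Apolar(F)$ is nondegenerate, and the orthogonal complement of an ideal is its annihilator.

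The number $\ell(F)$ is the rank of the form $F(ab)$ on $S$. So $\{\ell\le d\}$ is Zariski closed in $P$. On $\{\ell=d\}$ the map $F\mapsto Z_F$ is continuous, since locally Cramer's rule gives the multiplication table in terms of $F$. We will constantly use the following consequence.
\begin{quote}
If $\ell(F)=d$ and $F$ lies in the closure of a set of series $F'$ with $\ell(F')\le d$, then $Z_F$ lies in the closure of the set of those $Z_{F'}$ which have degree $d$.
\end{quote}

For an ideal $J\subset S$, let $M_J$ be the quotient of $J$ by the radical of the form $F(ab)$ on $J$, and let $\ell_J(F)=\dim M_J$. The dual space $M_J^*\subset J^*$ consists of the restrictions of $a\hook F$ with $a\in J$. Both spaces carry a nondegenerate form, denoted $\langle-,-\rangle$. If $J'\subset J$ has codimension $c$, then linear algebra gives
\begin{equation}\label{eq:rank}
\ell_J(F)\le\ell_{J'}(F)+2c,
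\end{equation}
with equality if and only if $(J/J')^*$ is an isotropic subspace of $M_J^*$. Throughout, isotropic means that the form vanishes identically.

Put $r(F)=\ell_{\mm^2}(F)$. This number does not depend on the terms of degree at most three, and
\[
\ell(F)\le 2n+2+r(F).
\]
We call $F$ \emph{tight} if equality holds. A polynomial $F$ is tight exactly when $\Apolar(F)$ has embedding dimension $n$ and satisfies $(0:\mm^2)\subset\mm^2$. The tight $F$ with $r(F)=0$ are the polynomials with Hilbert function $(1,n,n,1)$.

\begin{lem}\label{lem:squares}
Let $A$ be a local Gorenstein algebra of degree $d\ge4$ and embedding dimension $n$, with $(0:\mm^2)\not\subset\mm^2$. Then $A\simeq\Apolar(F'+z^{[2]})$, where $F'$ is a polynomial in $n-1$ variables other than $z$ and $\ell(F')=d-1$. Moreover $\Spec A$ is a limit of unions of a point and a scheme isomorphic to $Z_{F'}$.
\end{lem}
\begin{proof}
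Let $A=\Apolar(F)$. The ideal $(0:\mm^2)$ is not isotropic, so it contains $\zeta\in\mm\setminus\mm^2$ with $F(\zeta^2)=1$. Adding a socle element, we arrange $F(\zeta)=0$. Complete $\zeta$ to minimal generators of $\mm$ by elements $\alpha_i$ with $F(\zeta\alpha_i)=0$. The products $\zeta\alpha_i$ lie in the socle, so they vanish. In these coordinates $F=F'+z^{[2]}$, and counting derivatives gives $\ell(F')=d-1$. Now $F$ is the limit of $(F'-t^{-2}-t^{-1}z)+t^{-2}\exp(tz)$ as $t\to0$. The apolar algebra of the bracket is generated by the $\alpha_i$ and is isomorphic to $\Apolar(F')$.
\end{proof}

\subsection{Quartics on the blowup}

Let $\Sigma_r\subset P$ be the closure of the set of series
\[
G+\sum_{i=1}^ra_i\exp(p_i),\qquad \deg G\le3.
\]
We have $\Sigma_r+\Sigma_{r'}\subset\Sigma_{r+r'}$. Also $cv^{[4]}\in\Sigma_1$, as one sees from $ct^{-4}\exp(tv)$. If $F\in\Sigma_r$ is tight with $r(F)=r$, then $Z_F$ is a limit of disjoint unions of $r$ points and a scheme with Hilbert function $(1,n,n,1)$.

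Let $X\to V$ be the blowup of the origin, let $E=\PP V$ be its exceptional divisor, and let $\OO(k)=\OO_X(-kE)$. Then $H^0(\OO(k))=\mm^k$ for $k\ge0$. A nonzero $x\in V^*$ gives the chart $X_x=\Spec S[\mm/x]\simeq\mathbb{A}^n$. We say that $F$ is \emph{carried} by a finite subscheme $R\subset X$ if $F|_{\mm^4}$ factors through $H^0(\OO_R(4))$.

\begin{lem}\label{lem:carried}
If $F$ is carried by a smoothable scheme of degree $r$, then $F\in\Sigma_r$.
\end{lem}
\begin{proof}
The scheme lies in some chart $X_x$. There $F(f)=\psi(f/x^4)$ for $f\in\mm^4$, where $\psi$ is a functional on the scheme. Extend $\psi$ along a smoothing. Then $F|_{\mm^4}$ is a limit of combinations of evaluations at $r$ points of $X_x$, and these points may be moved off $E$. The terms of degree at most three are absorbed in $G$.
\end{proof}

\begin{lem}\label{lem:chart}
Let $C$ be a commutative algebra and $T\colon\mm\to C$ a linear map with $T_x=1$ and $T_{uv}=T_{x^2}T_uT_v$ for all $u,v\in\mm$. Then there is a homomorphism $S[\mm/x]\to C$ with $u/x\mapsto T_u$ for all $u\in\mm$.
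\end{lem}
\begin{proof}
For a basis $x,\alpha_2,\dots,\alpha_n$ of $V^*$, the ring $S[\mm/x]$ is a polynomial ring in $x$ and the $\alpha_i/x$. Send these to $T_{x^2}$ and $T_{\alpha_i}$. For monomials $u$ the assertion follows by induction on the degree.
\end{proof}

\section{Analysis of the irreducible components}\label{sec:comp}

In this section $F$ is a polynomial with $r=r(F)\ge1$, so $\deg F\ge4$. Put $I=\Ann(F)$ and $M=M_{\mm^2}=\mm^2/I'$. Define
\[
W=M^*\cap\Sym^2V=(M/\mm M)^*,\qquad \Gamma=\{[v]\in\PP V\mid v^{[2]}\in W\}.
\]
Let $U\subset W$ be the span of the squares $v^{[2]}$ with $[v]\in\Gamma$. Fix a general $x\in V^*$ and put $K=\{q\in W\mid x\hook q=0\}$. If $\Gamma$ is finite, then $K$ contains no nonzero square.

\begin{lem}\label{lem:split}
If $U$ is not isotropic, then $F$ is a limit of polynomials $F'+cv^{[4]}$ with $r(F')=r-1$. If moreover $F$ is tight, then $\Apolar(F)$ is cleavable.
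\end{lem}
\begin{proof}
The form of $v^{[4]}$ on $\mm^2$ is $\lambda\otimes\lambda$, where $\lambda=v^{[2]}$. If $\lambda\in M^*$ and $\langle\lambda,\lambda\rangle\ne0$, then subtracting $v^{[4]}/\langle\lambda,\lambda\rangle$ from $F$ lowers $r$ by one. If all squares in $M^*$ are isotropic, choose two of them, $\lambda=v^{[2]}$ and $\lambda'=w^{[2]}$, with $\langle\lambda,\lambda'\rangle\neq0$. The polynomial $F+tw^{[4]}$ has the same space $M^*$, and for it $\langle\lambda,\lambda\rangle$ becomes $-t\langle\lambda,\lambda'\rangle^2$. So the first case applies for $t\ne0$.

It follows that $F$ is a limit of series $F''+a\exp(p)$ with $p\ne0$, where $F''$ is a polynomial with $\ell(F'')\le 2n+1+r$. This gives the second assertion.
\end{proof}

\begin{lem}\label{lem:K}
If $\Gamma$ is finite and $\dim K\ge2$, then $\dim(x\hook W)\ge4$. In particular $\dim W\ge6$.
\end{lem}
\begin{proof}
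Let $V_K\subset\ker x$ be the span of the first derivatives of elements of $K$, so that $K\subset\Sym^2V_K$. Every pencil of binary quadrics contains a square, hence $\dim V_K\ge3$. Since $x$ is general, its rank on $W$ is maximal. Therefore $y\hook K\subset x\hook W$ for all $y\in V^*$, as otherwise $x+ty$ would have larger rank. Thus $V_K\subset x\hook W$. The inclusion is strict, because $x^2\hook W\neq0$.
\end{proof}

\paragraph{We begin with the case where the quartic comes from a finite scheme.}

\begin{claim}\label{cl:flat}
If $\Gamma$ is finite and $\dim K\le1$, then $F$ is carried by a Gorenstein scheme of degree $r$.
\end{claim}
\begin{proof}
We first show that $\mm^3\subset x\mm^2+I$. If not, then by Nakayama's lemma some $a\hook F$ has degree three and a leading form killed by $x$. Since $\deg F\ge4$, we have $a\in\mm$, so the first derivatives of this cubic form lie in $K$. As $\dim K\le1$, the form is a cube and $K$ contains a square. This is a contradiction.

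Let $H\subset M$ be the image of $x\mm$. The inclusion just proved has two consequences. First, $\mm M\subset H$, so $(M/H)^*=K$. Second, if $v\in\mm$ and $xv\in I'$, then $\mm v\subset I'$. Hence for $u\in\mm$ the rule
\[
T_u(xv)=uv
\]
defines a linear map $H\to M$. It depends only on the class of $u$ in the finite dimensional space $N=\mm/(I':\mm)$. The form $\langle T_u-,-\rangle$ is symmetric on $H$, so we may extend the $T_u$ to self-adjoint operators on $M$, linear in $u\in N$. The commutator $C_{uv}=[T_u,T_v]$ is skew-adjoint. Its form vanishes on $H\times H$, since $\langle T_uT_v(xa),xb\rangle=F(uvab)$. So the operators commute if $K=0$.

Suppose that $K=\CC q$. We will correct the extensions to make them commute. Choose $h\in M$ with $q(h)=1$, and for $u,v,a\in N$ put
\[
c_a(u,v)=\langle C_{uv}h,xa\rangle=\langle T_vh,ua\rangle-\langle T_uh,va\rangle .
\]
It suffices to make $c$ vanish. The second expression shows that the cyclic sum of $c_a(u,v)$ over $u,v,a$ is zero. For $y\in M$ we have $\langle C_{uv}y,xa\rangle=q(y)c_a(u,v)$. Hence
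\[
\langle[T_z,C_{uv}]xa,xa\rangle=-2q(za)\,c_a(u,v).
\]
Let $q_a\in N^*$ be the functional $z\mapsto q(za)$. The Jacobi identity now reads $q_a\wedge c_a=0$.

Choose coordinates on $N$ in which the form $q(uv)$ is $\xi_1^2+\dots+\xi_k^2$. Here $k\ge2$, because $q$ is not a square. We have shown that $c$ is a cocycle in the complex $(\Sym N^*\otimes\Lambda^\bullet N^*,\,q_a\wedge-)$. This is the Koszul complex of $k$ independent linear forms and some zeros. Its cohomology vanishes below degree $k$, and in degree $k$ it is generated by $\xi_1\wedge\dots\wedge\xi_k$. So for $k\ge3$ we get $c_a=q_a\wedge t$ with $t\in N^*$. For $k=2$ we get $c_a=q_a\wedge t+\kappa(a)\xi_1\wedge\xi_2$, with $\kappa$ in the span of $\xi_3,\xi_4,\ldots$. The cyclic sum of $q_a\wedge t$ is zero, so $\kappa\wedge\xi_1\wedge\xi_2=0$ and $\kappa=0$. Take $e\in M$ with $\langle e,-\rangle=q$, and subtract $t(u)q(-)e$ from $T_u$. This preserves self-adjointness and the restriction to $H$, and it subtracts $q_a\wedge t$ from $c_a$. So the new operators commute.

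In both cases let $C$ be the commutative algebra generated by the $T_u$. Since $T_uT_v(x^2)=uv$, evaluation at $x^2$ is a bijection $C\to M$. It follows that $T_x=1$ and that $T_uT_v$ depends only on the product $uv$. Hence $T_{uv}=T_uT_{vx}=T_uT_vT_{x^2}$, and Lemma~\ref{lem:chart} embeds $\Spec C$ in $X_x$. The functional $\psi(g)=\langle g(x^2),x^2\rangle$ is nondegenerate on $C$, so $C$ is Gorenstein. Finally $F(u_1u_2u_3u_4)=\psi(T_{u_1}T_{u_2}T_{u_3}T_{u_4})$ for $u_i\in\mm$, so $F$ is carried by $\Spec C$.
\end{proof}

\begin{cor}\label{cor:five}
Every polynomial $F$ with $r=r(F)\le5$ lies in $\Sigma_r$.
\end{cor}
\begin{proof}
We use induction on $r$, the case $r=0$ being clear. If $\Gamma$ is finite, apply Lemma~\ref{lem:K}, Claim~\ref{cl:flat}, (K2) and Lemma~\ref{lem:carried}. Otherwise $\dim U\ge3>r/2$. Then $U$ is not isotropic and Lemma~\ref{lem:split} applies.
\end{proof}

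\paragraph{Next, we allow $\Gamma$ to contain a curve.}

\begin{claim}\label{cl:line}
If $r\le8$, the set $\Gamma$ is infinite and $U$ is isotropic, then $F\in\Sigma_r$.
\end{claim}
\begin{proof}
We have $\dim U\le4$. An irreducible curve other than a line imposes at least five conditions on quadrics, so $\Gamma$ contains a line $\PP\Lambda$. Let $\gamma_j$ be a basis of $\Lambda^\perp\subset V^*$, and put $\fb=\mm^2+(\gamma_j)$ and $J=\mm\fb$. Then $(\mm^2/J)^*=\Sym^2\Lambda$, so~\eqref{eq:rank} gives $\ell_J(F)=r-6\le2$. It suffices to prove two statements:
\begin{enumerate}
\item[(a)] $(J^2)^\perp\subset\Sigma_6$;
\item[(b)] $F|_{J^2}$ is a limit of combinations of $r-6$ evaluations at points of $V$.
\end{enumerate}

For (a), note that $(J^2)^\perp=\Sym^{\le3}V\oplus(\Sym^3\Lambda\cdot V)\oplus\Sym^5\Lambda$. Take six pairwise independent vectors $v_i\in\Lambda$. They satisfy a relation $\sum a_iv_i^{[4]}=0$ with all $a_i\ne0$. For $w_i\in V$ and $c_i\ne0$, delete the terms of degree at most three from
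\[
\sum_{i=1}^6a_it^{-1}(c_it)^{-4}\exp\bigl(c_it(v_i+tw_i)\bigr).
\]
As $t\to0$, the result tends to $\sum a_i(v_i^{[3]}w_i+c_iv_i^{[5]})$. These limits are dense in $(\Sym^3\Lambda\cdot V)\oplus\Sym^5\Lambda$, which proves (a).

For (b), let $Y$ be the blowup of $X$ along $\PP\Lambda\subset E$. It is smooth. We begin with a way to produce points of $Y$. Take $x\in V^*\setminus\Lambda^\perp$ and $y\in\fb$. Let $T\colon\mm\to C$ and $T'\colon\fb\to C$ be linear maps to a finite algebra with $T_x=T'_y=1$, such that $ub\mapsto T_uT'_b$ is a well defined linear map $J\to C$. We assert that
\begin{itemize}
\item[$(*)$] there is a morphism $\Spec C\to Y$ under which $u/x$ and $b/y$ pull back to $T_u$ and $T'_b$.
\end{itemize}
Indeed, for $u,v\in\mm$ we have $T'_{vy}=T_{xv}$, so $T_{uv}=T_uT'_{vy}=T_uT_{xv}=T_uT_vT_{x^2}$. Lemma~\ref{lem:chart} gives a morphism to $X_x$. There the ideal of $\PP\Lambda$ is generated by the regular sequence $x^2/x,\ \gamma_j/x$. Since $T'_{uv}=T_uT_vT'_{x^2}$ and $T'_y=1$, the elements $T'_{x^2},T'_{\gamma_j}$ generate the unit ideal. The identities $T_bT'_{b'}=T_{b'}T'_b$ for $b,b'\in\fb$ are the equations of the blowup. This proves $(*)$.

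Suppose that $x\fb$ and $y\mm$ both surject onto $M_J$, for general $x\in V^*$ and $y\in\fb$. As in Claim~\ref{cl:flat}, the rule $T_u(xb)=ub$ defines commuting self-adjoint operators on $M_J$. They generate an algebra $C$ with cyclic vector $xy$, so $\dim C=r-6$. Define $T'_b\in C$ by $T'_b(xy)=xb$. Then $T_uT'_b(xy)=ub$, so $(*)$ applies. For $f\in J^2$ we get $F(f)=\psi(f/(xy)^2)$, where $\psi(g)=\langle g(xy),xy\rangle$. A subscheme of $Y$ of degree at most two is a limit of reduced subschemes lying over $V\setminus\{0\}$. This gives (b).

Otherwise $\dim M_J=2$. By Nakayama's lemma, either all the maps $b\mapsto ub$ with $u\in\mm$, or all the maps $u\mapsto ub$ with $b\in\fb$, have rank at most one. A linear space of such maps has a common image or a common kernel. The images span $M_J$, so the kernel is common. Therefore every nonzero $\lambda\in M_J^*$ has the form $\lambda(ub)=\lambda_1(u)\lambda_2(b)$. The functional $\lambda_1$ is nonzero on $V^*$, because $\lambda_1(uu')\lambda_2(b)=\lambda_1(u)\lambda_2(u'b)$. So $(*)$, with $C=\CC$, shows that $\lambda$ is a multiple of the evaluation at a point of $Y$. Applying this to an orthonormal basis of $M_J^*$, we write $F|_{J^2}$ as a combination of two evaluations on $Y$. This gives (b) again.
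\end{proof}

\paragraph{Two cases remain, in four and in five variables.}

\begin{claim}\label{cl:four}
Let $n=4$ and $r\le8$. Suppose that $F$ is tight, $\Gamma$ is finite and $\dim W\ge6$. Then $A=\Apolar(F)$ is cleavable. If $\dim W=6$, then either $F\in\Sigma_r$ or $A$ is a complete intersection.
\end{claim}
\begin{proof}
The space $Q=W^\perp\subset\Sym^2V^*$ is the image of $I'$ in $\mm^2/\mm^3$, and its zero set is $\Gamma$. So $\dim W$ is $6$ or $7$, and three general elements $Q_1,Q_2,Q_3\in Q$ form a regular sequence.

\emph{The case $\dim W=6$.} In $A$ we have $(0:\mm^3)\subset\mm^2$. Otherwise some linear form would kill $W$, and $\Gamma$ would be a plane. Dually, $I'/I=(0:\mm^2)$ is contained in $\mm^3A$, so $Q$ is also the image of $I$. Choose $f_1,\dots,f_4\in I$ whose initial forms are a basis of $Q$ starting with $Q_1,Q_2,Q_3$.

Let $O$ be the local ring of $V(f_1,f_2,f_3)$ at the origin. Then $\gr O=S/(Q_1,Q_2,Q_3)$ has Hilbert function $(1,4,7,8,8,\dots)$, and $x$ is a nonzerodivisor on it. Hence the ring $O'=O[\mm/x]$ equals $\mm^jO/x^j$ for every $j\ge3$. It is finite over $O$, and $\Spec O'/xO'$ is the intersection of the three quadrics, of degree $8$. The space $H=\mm^2O/x^2$ is a hyperplane of $O'$ containing $xO'$. By the Cayley--Bacharach theorem~\cite{EGH}, a quadric through a degree $7$ subscheme of this intersection contains all of it. In other words, $xO'$ is the largest ideal contained in $H$.

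Put $\psi(g)=F(x^4g)$ for $g\in O'$. Let $\fa$ be the largest ideal in $\ker\psi$, and let $k$ be the degree of the Gorenstein algebra $O'/\fa$. The number $r$ is the rank of the form $\psi(gg')$ on $H$. If $\fa\not\subset H$, then $H$ surjects onto $O'/\fa$ and $r=k$. As $F$ is carried by $\Spec O'/\fa$, we get $F\in\Sigma_r$.

Suppose that $\fa\subset H$, so that $\fa\subset xO'$. Let $g=f_4/x^2\in H\setminus xO'$. The functional $\psi(g\,\cdot)$ is nonzero and vanishes on $H$. This shows that $r=k-2$ and that $(\fa:g)=xO'$. By duality in $O'/\fa$, the ideal $(\fa:x)$ equals $\fa+gO'$ and has colength $k-8$. Now $\fa=x(\fa:x)\subset x\fa+gO'$, so $\fa\subset gO'$ by Nakayama's lemma. Thus $O'/gO'$ has degree $k-8$. Since $O'/O$ has finite length,
\[
\dim O/f_4O=\dim O'/x^2gO'=16+(k-8)=r+10=\ell(F).
\]
So $A=O/f_4O$ is a complete intersection. In both subcases $A$ is cleavable.

\emph{The case $\dim W=7$.} The restrictions to $\mm^3$ of the $a\hook F$ with $a\in\mm^2$ form the space $(\mm M)^*$, of dimension $r-7\le1$. Hence $\deg F\le5$ and $F_5=v^{[5]}$, where $v=0$ if $r=7$ and $v\ne0$ if $r=8$. For such $F$, a quadric $Q_i$ lies in the image of $I'$ if and only if
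\begin{equation}\label{eq:net}
Q_i(v)=0\qquad\text{and}\qquad Q_i\hook F_4\in\CC v^{[2]}.
\end{equation}
Fix $v$. Consider all regular sequences $Q_1,Q_2,Q_3$ of quadrics, together with all polynomials $v^{[5]}+F_4+\cdots$ satisfying~\eqref{eq:net}. By exactness of the Koszul complex, the admissible $F_4$ form a vector space whose dimension is independent of the sequence: it is $8$ if $v=0$ and $11$ otherwise. So this family is irreducible.

Each member has $\dim W\le7$ and $\dim\mm M=r-7$. By semicontinuity a general member is tight, with the same $r$ and with $\dim W=7$. Its quadrics meet in eight distinct points, whose squares span $W$. So $\dim U=7>r/2$, and it is cleavable by Lemma~\ref{lem:split}. Hence so is $A$.
\end{proof}

\begin{claim}\label{cl:fivevars}
Let $n=5$ and $r=6$. If $F$ is tight, $\Gamma$ is finite and $\dim K\ge2$, then $\Apolar(F)$ is cleavable.
\end{claim}
\begin{proof}
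By Lemma~\ref{lem:K} we have $\dim W=6$, $\dim K=2$ and $\dim(x\hook W)=4$. So $\mm M=0$ and $\deg F=4$. Multiplication $x\colon V^*\to M$ has rank four, so $xu\hook F_4=0$ for some nonzero $u\in V^*$. The first derivatives of $u\hook F_4$ lie in $K$. If this cubic were nonzero, it would depend on at most two variables, and $K$ would contain a square. Hence $F_4\in\Sym^4V'$ with $\dim V'=4$, and $F_4$ has Hilbert function $(1,4,6,4,1)$.

Apply Claim~\ref{cl:four} to $F_4$. If $F_4\in\Sigma_6$, then $F\in\Sigma_6$ and we are done. Otherwise the annihilator of $F_4$ in $\Sym V'^*$ is a complete intersection, generated by a four dimensional space $Q$ of quadrics. The polynomials $F$ of degree four with this property form an irreducible family and have $\ell(F)\le18$. So we may assume that $F$ is general in this family. We will show that $Z_F$ is a Cartier divisor on a reduced curve, and hence smoothable.

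Let $V=V'\oplus\CC y$ and write $F_3=w^{[3]}+yq+g$, with $w\notin V'$, $q\in\Sym^2V'$ and $g\in\Sym^3V'$. By generality $q\notin W$, and the elements of $Q$ which kill $q$ form a general net. The net cuts out eight distinct points $[v_i]\in\PP V'$, five of which are in linearly general position. Then $q$ is in the span of the $v_i^{[2]}$, and $F_4=\sum a_iv_i^{[4]}$. All $a_i$ are nonzero. Indeed, any seven of the $v_i^{[2]}$ are independent, so otherwise $W$ would contain a square, while $Q$ has no base points.

No cubic surface is singular at five points in linearly general position, so the spaces $v_i^{[2]}V'$ span $\Sym^3V'$. Therefore we can choose first $v_i'\in V$, and then $v_i'',w'\in V$, such that
\[
F=\sum_{i=1}^8a_i\bigl(v_i^{[4]}+v_i^{[2]}v_i'+v_i'^{[2]}+v_iv_i''\bigr)+\bigl(w^{[3]}+ww'\bigr)
\]
up to terms of degree at most one. Those terms do not affect $\Ann(F)$, since they lie in $\mm\hook F$. The brackets are the coefficients of $t^4$ in $\exp(tv_i+t^2v_i'+t^3v_i'')$ and of $t^3$ in $\exp(tw+t^2w')$. So $Z_F$ lies on a reduced curve germ with nine smooth branches, tangent to $v_1,\dots,v_8,w$.

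Let $\beta\in V^*$ vanish on $V'$, with $\beta(y)=1$. The image of $I$ in $\mm^2/\mm^3$ is the orthogonal complement of $W+\CC(\beta\hook F_3)$, where $\beta\hook F_3=\beta(w)w^{[2]}+q$. This space contains none of the $v_i^{[2]}$, and it does not contain $w^{[2]}$ because $q\notin W$. So a general $f\in I$ has order two on each branch. It cuts out a divisor of degree $18$ containing $Z_F$, hence equal to $Z_F$. The divisors $f=t$ give a smoothing.
\end{proof}

\begin{prop}\label{prop:cleave}
A local Gorenstein algebra of degree $2\le d\le18$ is cleavable, unless its Hilbert function is $(1,6,6,1)$ or $(1,8,8,1)$.
\end{prop}
\begin{proof}
Write the algebra as $\Apolar(F)$, with $n$ equal to the embedding dimension. By (K2) and Lemma~\ref{lem:squares} we may assume that $n\ge4$ and that $F$ is tight. Then $r=d-2n-2$. If $r=0$, use (K2) and (K3). If $1\le r\le5$, use Corollary~\ref{cor:five}.

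In the remaining cases either $n=4$ and $r\le8$, or $n=5$ and $r=6$. By Lemma~\ref{lem:split} and Claim~\ref{cl:line} we may assume that $\Gamma$ is finite. If $\dim K\le1$, then $F\in\Sigma_r$ by Claim~\ref{cl:flat}, (K2) and Lemma~\ref{lem:carried}. If $\dim K\ge2$, apply Lemma~\ref{lem:K} and Claims~\ref{cl:four} and~\ref{cl:fivevars}.
\end{proof}

\section{Analysis of the intersection of the components}\label{sec:int}

From now on, until the proof of the main theorem, $n=6$ and $d=14+r$ with $0\le r\le3$.

\begin{lem}\label{lem:points}
Point~\ref{it:points} of Theorem~\ref{thm:main} holds.
\end{lem}
\begin{proof}
A scheme with such a local ring lies in $\HH^d_{1661}$, by Corollary~\ref{cor:five} and because its other connected components are smoothable. For the converse, consider the universal family, which is finite over $\HH^d$. The pairs $(Z,p)$ with $Z\supset V(\mm_p^2)$ form a closed subset of it. On this subset $\mm_p^2\OO_Z$ and its annihilator are subbundles, so $(0:\mm_p^2)\subset\mm_p^2$ is a closed condition. The image in $\HH^d$ is closed and contains a dense subset of $\HH^d_{1661}$.
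\end{proof}

\paragraph{We first parametrize $\HH^d_{1661}$ and construct a determinant.}

Consider the Gorenstein subschemes $R\subset X$ of degree $r$ for which $\mm\to H^0(\OO_R(1))$ is onto. They are curvilinear and form an irreducible variety. Let $\BB$ be the vector bundle over it which consists of the pairs $(R,F)$ with $F$ carried by $R$. Let $\BB^\circ\subset\BB$ be the open subset where $\ell(F)=d$.

\begin{lem}\label{lem:param}
After a translation, every point of $\HH^d_{1661}$ is $Z_F$, where either $(R,F)\in\BB^\circ$ for some $R$, or $r=3$ and $F$ is a polynomial of degree four whose leading form is binary.
\end{lem}
\begin{proof}
Move the point given by Lemma~\ref{lem:points} to the origin. Write $F=F'+F''$, where $F'$ is a tight polynomial and $Z_{F''}$ avoids the origin. Suppose that the set $\Gamma$ of $F'$ is infinite. Then $r(F')=3$ and $M^*=\Sym^2\Lambda$ for a plane $\Lambda\subset V$, so we are in the second case.

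Otherwise, Lemma~\ref{lem:K} and Claim~\ref{cl:flat} show that $F$ is carried by a Gorenstein scheme $R\supset Z_{F''}$ of degree $r$. Say $R\subset X_x$. The image $L$ of $\mm/x$ in $\OO_R$ contains $1$ and generates $\OO_R$. If $L\ne\OO_R$, then $r=3$ and $\dim L=2$. The image of $S$ is a subalgebra contained in $L$, so it equals $\CC$. Thus $R$ lies on a line in $E$, and we are again in the second case.
\end{proof}

For $R$ as in the definition of $\BB$, put $I'=H^0(\II_R(2))\subset\mm^2$.

\begin{lem}\label{lem:reg}
The spaces $\mathcal{E}=I'/\mm I'$ and $\mathcal{F}=I'^2/\mm I'^2$ form vector bundles of ranks $21$ and $126$ as $R$ varies. Moreover $\dim\mm^4/I'^2=7r$.
\end{lem}
\begin{proof}
The scheme $X$ is closed in $\PP^5_S$, and $H^i(\OO(k))=0$ for $i>0$ and $k\ge-5$. We use Castelnuovo--Mumford regularity on $X$, see~\cite[Section~1.8]{L}. By the assumption on $R$, the sheaf $\II_R$ is $2$-regular. So $H^0(\II_R(3))=\mm I'$, and $\II_R$ has a resolution whose $j$-th term is a sum of copies of $\OO(-2-j)$.

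Tensoring the resolution with $\II_R$ gives a complex which surjects onto $\II_R^2$ and is exact away from the finite set $R$. We have $H^i(\II_R(k))=0$ for $i\ge1$ and $i+k\ge2$. The usual diagram chase~\cite[Appendix~B.1]{L} then shows that $\II_R^2$ is $4$-regular and that $H^0(\II_R^2(4))=I'^2$. Hence $H^0(\II_R^2(5))=\mm I'^2$.

The sheaves $\OO/\II_R$ and $\OO/\II_R^2$ have constant degrees $r$ and $7r$. So $I'\subset\mm^2$ and $\mm I'\subset\mm^3$ have colength $r$, while $I'^2\subset\mm^4$ and $\mm I'^2\subset\mm^5$ have colength $7r$. The ranks are therefore $\dim\mm^2/\mm^3=21$ and $\dim\mm^4/\mm^5=126$.
\end{proof}

For $(R,F)\in\BB$ we have $F(\mm^2I')=0$. So there are well defined maps
\[
\rho\colon\mathcal{E}\to V,\quad\rho(b)(\alpha)=F(\alpha b),\qquad\qquad
\sigma\colon\mathcal{F}\to V^*,\quad\sigma(f)(v)=F(\partial_vf).
\]
By the Leibniz rule, multiplication restricts to a map $\Sym^2\ker\rho\to\ker\sigma$. Where $\rho$ and $\sigma$ are onto, this is a map between bundles of rank $120$. We denote its determinant by $\delta$. It does not depend on the terms of $F$ of degree at most two.

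Let $(R,F)\in\BB^\circ$ and $I=\Ann(F)$. Then $F$ is tight, $r(F)=r$, and $I'$ is the radical of the form on $\mm^2$, as in Section~\ref{sec:comp}. The map $b\mapsto b\hook F$ identifies $I'/I$ with $\CC\oplus V$. Write $b\hook F=w_b+c_b$, where $w_b=\rho(b)$ and $c_b\in\CC$. We see that $\rho$ is onto. Also $\ker\rho$ is the image of $I$, since $c_b$ can be changed at will by adding elements of $\mm I'$ to $b$. The module
\[
N=I'^2/I^2
\]
is supported at the origin and depends only on the connected component of $Z_F$ at the origin. The cokernel of $\Sym^2\ker\rho\to\mathcal{F}$ is $N/\mm N$.

\begin{claim}\label{cl:tangent}
The map $\sigma$ is onto at every point of $\BB^\circ$. If $\delta\ne0$ at $(R,F)\in\BB^\circ$, then the tangent space to $\HH^d$ at $Z_F$ has dimension $6d-8$.
\end{claim}
\begin{proof}
For $u\in\mm$ and $w\in V$, let $u(w)$ denote the value at $w$ of the linear part of $u$.

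Suppose that $F(\partial_v(bb'))=0$ for some $v\ne0$ and all $b,b'\in I'$. This says that $v\cdot(b\hook F)+(\partial_vb)\hook F$ vanishes on $I'$. The functionals vanishing on $I'$ form the space $\mm^2\hook F$. So there is $u_b\in\mm$, with the same linear part as $\partial_vb$, such that $u_b\hook F=-v(w_b+c_b)$. For $\alpha\in V^*$ we obtain
\[
-F(\alpha u_bu_{b'})=\alpha(v)\,u_{b'}(w_b)+\alpha(w_b)\,u_{b'}(v).
\]
The left side is symmetric in $b$ and $b'$. For general $b,b'$ the vectors $v,w_b,w_{b'}$ are independent, so $u_{b'}(w_b)=u_b(w_{b'})$. But the sum of these two numbers is $F(\partial_v(bb'))=0$. Hence $u_b(w_{b'})=0$ for all $b,b'$, that is, $u_b\in\mm^2$. Then $vV\subset M_{\mm^2}^*$ and $r\ge6$, a contradiction. So $\sigma$ is onto.

It follows that $\delta\ne0$ if and only if $\dim N/\mm N=6$. Assume this. Then every functional on $N/\mm N$ is of the form $F\circ\partial_v$. We show that $\mm N=0$. If not, take a functional $\varphi$ on $N$ which kills $\mm^2N$ but not $\mm N$. There are $\alpha\in V^*$ and $v\neq0$ such that $\varphi(\alpha f)=F(\partial_vf)$ for all $f\in I'^2$. Let $a\in I$, and let $b\in I'$ satisfy $\alpha(w_b)=0$. Then $\alpha b\in I$, so
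\[
0=\varphi(\alpha ab)=F(\partial_v(ab))=(\partial_va)(w_b).
\]
Thus the linear part of $\partial_va$ is a multiple of $\alpha$. So the image of $I$ in $\mm^2/\mm^3$ is contained in $\Sym^2(v^\perp)+\CC Q_0$ for a single quadric $Q_0$. The image of $I^2$ in $\mm^4/\mm^5$ then has dimension at most $70+15+1=86$. On the other hand $I^2+\mm I'^2$ has colength $7r+6$ in $\mm^4$, and $\mm I'^2\subset\mm^5$. So this image has dimension at least $126-27=99$, a contradiction.

Therefore $\dim N=6$ and $\dim S/I^2=84+7r+6$. Since $Z_F$ is Gorenstein, the tangent space is dual to $I/I^2$. Its dimension is $90+7r-d=6d-8$.
\end{proof}

Suppose that $(R,F)\in\BB^\circ$ and $R\cap E=\emptyset$. The component of $Z_F$ at the origin then has Hilbert function $(1,6,6,1)$. If its cubic is not on $D_{IR}$, then (K4) gives $\dim N=90-84=6$, so $\delta\neq0$. Hence
\begin{equation}\label{eq:interior}
R\cap E=\emptyset\ \text{ and }\ \delta(R,F)=0\quad\Longrightarrow\quad Z_F\in\DD^d .
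\end{equation}

\paragraph{Next, we compute the determinant when one point falls onto $E$.}

\begin{lem}\label{lem:ninth}
Let $r=1$ and $v\neq0$. For a cubic form $G$ and $c,t\in\CC$, let $F=G+c\sum_{k\ge4}t^{k-4}v^{[k]}$. Let $R$ be the point over $tv$ on the strict transform of the line $\CC v$. Then, up to a unit,
\[
\delta(R,F)=\bigl(t\,\Theta(G)-c\,\Theta_v(G)\bigr)^9 .
\]
\end{lem}
\begin{proof}
Choose a basis $\alpha_1,\dots,\alpha_6$ of $V^*$ dual to a basis starting with $v$. The ideal $I'$ is generated by the $20$ quadratic monomials other than $\alpha_1^2$, together with $\alpha_1^2(\alpha_1-t)$. The ideal $I'^2$ is generated by
\begin{itemize}
\item the $120$ quartic monomials not divisible by $\alpha_1^3$;
\item the five elements $\alpha_1^3\alpha_i(\alpha_1-t)$ with $i\ge2$;
\item the element $\alpha_1^4(\alpha_1-t)^2$.
\end{itemize}
These generators are bases of $\mathcal{E}$ and $\mathcal{F}$. Taking the $6\times6$ minors of $\rho$ and $\sigma$, we get generators $\omega_\rho$ of $\det\ker\rho$ and $\omega_\sigma$ of $\det\ker\sigma$. We have $\det\Sym^2\ker\rho=(\det\ker\rho)^{\otimes16}$. So $\delta$ becomes a rational function of $(G,c,t)$: the determinant sends $\omega_\rho^{\otimes16}$ to $\delta\,\omega_\sigma$.

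The function $\delta$ is homogeneous in two ways. Both $\omega_\rho$ and $\omega_\sigma$ have degree $6$ in $(G,c)$, so $\delta$ has degree $16\cdot6-6=90$. Next, give weight $1$ to $t$ and the $\alpha_i$, weight $3$ to the coefficients of $G$, and weight $4$ to $c$. Then $F$ preserves weights. The bases of $\mathcal{E}$ and $\mathcal{F}$ have total weights $43$ and $511$. So $\omega_\rho$ has weight $43+6$ and $\omega_\sigma$ has weight $511-6$. Hence $\delta$ has weight $16\cdot49-505=279$.

Put $\Delta=t\Theta(G)-c\Theta_v(G)$. It has degree $10$ and weight $31$. It is irreducible, since $\Theta$ and $\Theta_v$ are coprime. For $t\ne0$, the series $F$ is the sum of $ct^{-4}\exp(tv)$ and a polynomial with cubic part $G-ct^{-1}v^{[3]}$. The value of $\Theta$ at this cubic is $\Delta/t$. So where $ct\Delta\ne0$, the pair $(R,F)$ lies in $\BB^\circ$, and $\delta$ is regular and nonzero. Hence $\delta$ is a nonzero constant times $\Delta^ec^jt^k$.

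Let $c=t=0$ and let $G$ be general. Then $\rho$ is onto, since $v^{[2]}$ is not a derivative of $G$. Also $\sigma$ is onto, since $GV\cap v^{[3]}V=0$. So $\delta$ is regular there, and $j,k\ge0$. The equations $10e+j=90$ and $31e+4j+k=279$ give $j=10(9-e)$ and $k=9(e-9)$. Therefore $e=9$ and $j=k=0$.
\end{proof}

\paragraph{Finally, we show that all remaining points lie on $\DD^d$.}

\begin{claim}\label{cl:zero}
If $(R,F)\in\BB^\circ$ and $\delta(R,F)=0$, then $Z_F\in\DD^d$. If $r=3$, $\ell(F)=17$ and $F$ is a polynomial of degree four with binary leading form, then $Z_F\in\DD^{17}$.
\end{claim}
\begin{proof}
For $r=0$ the first statement is~\eqref{eq:interior}. Let $r\geq1$, and let $\partial\BB\subsetneq\BB^\circ$ be the closed subset where $R$ meets $E$. Given such an $R$, take a smoothing of it in a chart $X_x\simeq\mathbb{A}^6$. After a base change, we can translate the smoothing so that one of its points stays on the hyperplane $E$. This shows that $\partial\BB$ is irreducible, and that a general $R$ in it is reduced with exactly one point on $E$.

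At a general point of $\partial\BB$, the component of $Z_F$ at the origin is thus apolar to $cv^{[4]}+G+\cdots$ with $G$ general. The vanishing of $\delta$ depends only on this component, so $\delta\ne0$ there by Lemma~\ref{lem:ninth}. Now $\delta$ is a section of a line bundle on the irreducible variety $\BB^\circ$. Each component of its zero set has codimension one, so it is not contained in $\partial\BB$. The first statement follows from~\eqref{eq:interior}.

For the second statement, let $F_4\in\Sym^4\Lambda$ with $\dim\Lambda=2$. Passing to a limit, we may assume that $F_4=\sum_{i=1}^3c_iv_i^{[4]}$ with $v_i\in\Lambda$. Embed $F$ in the family
\[
G'+\sum_{i=1}^3c_i\sum_{k\ge4}t_i^{k-4}v_i^{[k]},\qquad \deg G'\le3,\quad c_i,t_i\in\CC,\quad v_i\in V .
\]
Let $G$ be the cubic part of $G'$, and put $\Delta=t_1t_2t_3\,\Theta\bigl(G-\sum c_it_i^{-1}v_i^{[3]}\bigr)$. This is a polynomial in the parameters, because $\Theta$ is affine linear along each cube. It is not divisible by $t_i$, because $\Theta_{v_i}\ne0$. The members of degree $17$ with $\Delta=0$ and $t_1t_2t_3\ne0$ give points of $\DD^{17}$. So it suffices to show that $\Delta$ vanishes at $F$.

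At $t_1=t_2=t_3=0$, the value of $\Delta$ is a multiple of the coefficient of $s_1s_2s_3$ in $\Theta(G+\sum s_iv_i^{[3]})$. So we need the part of $\Theta(G+f)$ of degree three in $f\in\Sym^3\Lambda$ to vanish. Choose a complement of $\Lambda$ in $V$. The polynomial $\Theta$ has weight $10$ in the two variables of $\Lambda$, and $f$ uses up weight $9$. The coefficients of this part are therefore polynomials in $G$ of weight one. Under $\operatorname{SL}(\Lambda)$, such polynomials form a sum of two dimensional irreducible representations. No such representation occurs in
\[
\Sym^3\Sym^3\Lambda=\Sym^9\Lambda\oplus\Sym^5\Lambda\oplus\Sym^3\Lambda .
\]
By invariance of $\Theta$, this part is zero.
\end{proof}

We can now assemble the results.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\ref{it:comp}.~The local Gorenstein schemes in $\mathbb{A}^e$ with Hilbert function $(1,e,e,1)$ form an irreducible family of dimension $\binom{e+2}{3}-1+\binom{e+1}{2}$. This is $84-8$ for $e=6$ and $144+11$ for $e=8$. The embeddings of an algebra of degree $d$ into $V$ form an open subset of an affine space of dimension $nd$. So the listed loci are irreducible of the stated dimensions for all admissible $n$.

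A scheme with a cleavable connected component is a limit of schemes with more connected components. By Proposition~\ref{prop:cleave} and descending induction on their number, the listed loci cover $\HH^d$. By (K1) and (K4), the locus $\HH^d_{1661}$ is not contained in $\HH^d_{gen}$, and it has smaller dimension. By (K3), the locus $\HH^{18}_{1881}$ lies in neither of the other two. It contains neither of them, since it consists of connected schemes.

\ref{it:points}.~This is Lemma~\ref{lem:points}.

\ref{it:div}.~By (K4), the set $\DD^d$ is irreducible of dimension $6d-9$ and lies in $\HH^d_{gen}$. Let $Z\in\HH^d_{1661}\setminus\DD^d$. By Lemma~\ref{lem:param} and Claim~\ref{cl:zero}, a translate of $Z$ comes from a point of $\BB^\circ$ with $\delta\ne0$. By Claim~\ref{cl:tangent}, the tangent space at $Z$ has dimension $6d-8=\dim\HH^d_{1661}$. So $\HH^d$ is smooth at $Z$, and $Z\notin\HH^d_{gen}$.

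\ref{it:emb}.~We use induction on the degree $d$. Let $A=\Apolar(F)$, with $n$ equal to the embedding dimension. By Point~\ref{it:comp} we may assume that $n\ge7$. If $F$ is tight, then $n=7$ and $r(F)\le1$, so $A$ is smoothable by Corollary~\ref{cor:five} and (K3).

Otherwise write $F=F'+z^{[2]}$ as in Lemma~\ref{lem:squares}. If $Z_{F'}$ is smoothable, so is $A$. If not, then by induction and Points~\ref{it:comp} and~\ref{it:points} the polynomial $F'$ is tight in six variables. By Corollary~\ref{cor:five}, the series $F$ is a limit of sums of $G'+z^{[2]}$ and $d-15$ exponentials, where $G'$ is a general polynomial of degree three in six variables. So it suffices to smooth $\Apolar(G'+z^{[2]})$, which has degree $15$.

Let $G$ be the cubic part of $G'$. Since $\Theta(G-v^{[3]})=\Theta(G)-\Theta_v(G)$ and $G$ is general, there is $v$ with $\Theta(G-v^{[3]})=0$. We have
\[
G'+z^{[2]}=\lim_{t\to0}\bigl(G_t+t^{-6}\exp(t^2v+t^3z)\bigr),
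\]
where
\[
G_t=G'-v^{[3]}-t^{-1}vz-t^{-2}v^{[2]}-t^{-3}z-t^{-4}v-t^{-6}.
\]
Let $\zeta$ be the coordinate dual to $z$. The polynomial $G_t$ vanishes on the square of the ideal $\mm^2+(\zeta)$, which has colength $7$. So $\ell(G_t)\le14$ by~\eqref{eq:rank}. Its cubic part lies on $D_{IR}$, so $Z_{G_t}$ is smoothable by Point~\ref{it:comp}, (K3) and (K4). Hence $\Apolar(G'+z^{[2]})$ is smoothable.

\ref{it:15}.~By Points~\ref{it:comp}, \ref{it:points} and~\ref{it:emb}, a nonsmoothable local algebra of degree $15$ is apolar to a tight polynomial in six variables with $r=1$. Such a polynomial has the form $v^{[4]}+G+\cdots$. For any polynomial of this form with $\ell=15$, Lemma~\ref{lem:ninth} gives $\delta=\Theta_v(G)^9$ up to a unit. By Claims~\ref{cl:tangent} and~\ref{cl:zero}, the algebra is nonsmoothable exactly when $\delta\ne0$.
\end{proof}

\begin{remark}
For $r=0$, the function $\delta$ is the $120\times120$ determinant of~\cite{J}. The count in Lemma~\ref{lem:ninth} shows that it has degree $90$, so it is a multiple of $\Theta^9$. The degree $10$ attached to it in the arXiv version of~\cite{J} is the degree of its reduced zero set. This does not affect (K4). As explained in~\cite{J}, the corank is at least nine along $D_{IR}$, and there is no nonconstant invariant of degree less than ten. Together with the degree $90$, these facts force $D_{IR}$ to have degree $10$ and to be the whole zero set.
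\end{remark}

\end{document}
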